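# Chern ratios of smooth threefolds in $\mathbb P^5$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The geography of projective manifolds asks which ratios of Chern numbers occur. Sommese [16] showed that the slopes $c_1^2/c_2$ of surfaces of general type are dense in $[1/5,3]$. For a threefold with $c_1c_2\ne0$ one considers the point
$$(x,y)=\Big(\frac{c_1^3}{c_1c_2},\ \frac{c_3}{c_1c_2}\Big).$$
Hunt [9] found regions of such points by means of branched covers, and the linear inequalities satisfied by complete intersections are determined in [15].

For smooth threefolds in $\mathbb P^5$ the problem was taken up by Chang. Let $\Sigma$ be the set of limit points of their Chern ratios. In [4] she showed that the determinantal threefolds contribute exactly the segment
$$x+y=2,\qquad 1\le x\le 17/12 .$$
In [5] she proved, assuming that the numbers $H^iK^j$ are positive, that all limit points lie on the same line and have $1\le x\le 2$. These results leave open whether there is any limit point beyond $17/12$.

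We answer this question. There is none as long as the even liaison class is fixed, but there are such points once it is allowed to vary. Identify the points of the line $x+y=2$ with their $x$-coordinates, and attach to a smooth threefold $X\subset\mathbb P^5$ with normal bundle $N$ the number
$$\nu(X)=\frac{c_1(N)^3}{c_1(N)^3-c_1(N)c_2(N)} .$$
We prove that

- $\Sigma$ is the closure of the set of all values $\nu(X)$, with no positivity assumption (Theorem 2.3),
- the limit points of the smooth threefolds in any one even liaison class form exactly the segment $[1,17/12]$ (Theorem 3.1), and
- $\Sigma$ contains the longer segment $[1,235/159]$ and the point $91/61$ (Propositions 4.1 and 4.2).

We do not determine the largest point of $\Sigma$, which lies between $91/61$ and $2$, nor whether $\Sigma$ is connected. We do show that dependency loci of general sections of globally generated bundles cannot go past $14/9$.

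The estimate in Section 2 follows the division into cases used in [5]. Pulling back by finite self-maps of projective space is a classical device. The examples start from a bundle of Horrocks [8] and from a threefold of Decker and Popescu [6].

## 1. Preliminaries

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^5$ is a smooth threefold of degree $d$ and sectional genus $\pi$. We put
$$n=c_1(N)=K+6H,\qquad d_i=n^iH^{3-i}.$$
Thus $d_1=2\pi-2+4d$.

**Chern numbers.** The self-intersection formula reads $c_2(N)=dH^2$, so $\nu=d_3/(d_3-dd_1)$. Expanding $c(T_X)=(1+H)^6/c(N)$ gives
$$\begin{aligned}-c_1^3&=d_3-18d_2+108d_1-216d,\\ -c_1c_2&=d_3-dd_1-12d_2+51d_1+6d^2-90d,\\ -c_3&=d_3-2dd_1-6d_2+15d_1+6d^2-20d.\end{aligned}\tag{1.1}$$

**Positivity.** The Schur polynomials in the Chern classes of a globally generated bundle are nonnegative. Since $N(-1)$ and $N$ are globally generated, this and the Hodge index theorem yield
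$$4d\le 2d_1\le d_2,\qquad d^2\le d_2\le d_1^2/d,\qquad d_3\ge 2dd_1 .\tag{1.2}$$
In particular $1<\nu\le2$. Moreover $X$ is cut out scheme-theoretically by forms of degree $d$ [12]. Hence $2dH-n$ is nef and $d_1\le 2d^2$.

**The genus bound.** Suppose that $d>s^2$ and let $C\subset\mathbb P^3$ be a general curve section of $X$. If $C$ lies on no surface of degree less than $s$, the bound of Gruson and Peskine [7] gives
$$d_1\le d^2/s+sd .\tag{1.3}$$
If $C$ lies on a surface of degree $s$, then $X$ lies on a hypersurface of degree $s$ by Roth's lifting theorem ([14], see also [2]).

**Dependency loci.** Let $\mathcal E$ be a globally generated bundle of rank $r$ on $\mathbb P^5$, with Chern classes $e_i\in\mathbb Z$ and $e_2>0$. By [10], [11], $r-1$ general sections drop rank along a smooth threefold $X$, and only by one, since the next degeneracy locus has expected codimension $6$. There is an exact sequence
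$$0\to\mathcal O^{r-1}\to\mathcal E\to\mathcal I_X(e_1)\to0 .$$
Thus $X$ is isomorphic to the zero scheme of a section of $\mathcal E\boxtimes\mathcal O(1)$ on $\mathbb P^5\times\mathbb P^{r-2}$. If $L$ is the hyperplane class of the second factor, then $n=e_1H+L$ by adjunction, and $H^{3-j}L^j=e_{2+j}$ on $X$. Therefore
$$d=e_2,\qquad d_1=e_1e_2+e_3,\qquad d_3=e_1^3e_2+3e_1^2e_3+3e_1e_4+e_5.\tag{1.4}$$
So $\nu(X)=\nu(e)$, where
$$\nu(e)=\frac1{1-\varphi(e)},\qquad \varphi(e)=\frac{e_2(e_1e_2+e_3)}{e_1^3e_2+3e_1^2e_3+3e_1e_4+e_5}.$$
These functions are unchanged when each $e_i$ is replaced by $k^ie_i$.

**Linkage.** Let $\mathcal L$ be an even liaison class of locally Cohen–Macaulay subschemes of pure codimension two in $\mathbb P^5$. We use two structure theorems.

- (Rao [13].) There is a bundle $\mathcal F$ with the following property. Every codimension two subscheme whose twisted ideal sheaf is the quotient of $\mathcal F\oplus\bigoplus\mathcal O(b_j)$ by a direct sum of line bundles belongs to $\mathcal L$.
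- (The Lazarsfeld–Rao property [1].) If $\mathcal L$ is not the arithmetically Cohen–Macaulay class, it has a member $X_0$ from which every member is obtained by basic double links, followed by a deformation preserving the Hilbert function.

The basic double links may be taken of height one. Such a link replaces the homogeneous ideal $I\subset R=\mathbb C[x_0,\dots,x_5]$ by $I'=\ell I+(F)$, where $F\in I$ and $\ell$ is a linear form not dividing $F$. There is then an exact sequence
$$0\to (R/I)(-1)\to R/I'\to R/(\ell,F)\to0.\tag{1.5}$$

## 2. Chern ratios of threefolds of large degree

We first show that in large degree the Chern ratios are governed by $\nu$.

**Proposition 2.1.** *For every sequence of smooth threefolds in $\mathbb P^5$ with $d\to\infty$ one has $d_2/d_3\to0$. Consequently $c_1c_2\neq0$ for large $d$, and*
$$(x,y)-(\nu,2-\nu)\to0.$$

*Proof.* By (1.2), the numbers $d$, $d^2$ and $d_1$ are at most $d_2$, while $d_3-dd_1\ge d_3/2$. So the second assertion follows from the first and (1.1).

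Fix an integer $S$, assume $d>S^2$, and let $s$ be the least degree of a surface containing a general curve section. If $s\ge S$, then (1.2) and (1.3) give
$$\frac{d_2}{d_3}\le\frac{d_1}{2d^2}\le\frac1{2S}+\frac S{2d}.$$
As $S$ is arbitrary, it remains to show that $d_2/d_3\to0$ when $s$ is fixed.

In this case $X$ lies on a hypersurface $\{F=0\}$ of degree $s$, and on none of smaller degree. The partial derivatives of $F$ therefore define a nonzero map $N\to\mathcal O_X(s)$. Pass to a smooth birational model on which its image becomes invertible. There $N$ has a quotient line bundle of class $Q=sH-E$, with $Q$ nef and $E$ effective. From $c_2(N)=Q(n-Q)$ we get $nQ=dH^2+Q^2$, whence
$$sd_2\ge n^2Q\ge dd_1.\tag{2.1}$$

Put $\lambda=d_1/d\le 2d$ and $B=n-\lambda H$. Then $H^2B=0$ and
$$\delta:=-HB^2=-nHB=d_1^2/d-d_2\ge0 .$$
From (2.1) and (1.3) we obtain
$$d_1\ge \frac{d^2}s,\qquad \delta\le\frac{d_1}d\Big(d_1-\frac{d^2}s\Big)\le sd_1\le2sd^2 .$$

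The class $P=3dH-n$ is ample, with $PH^2\ge d^2$ and $PHB=\delta$. The Hodge index theorem gives $PB^2\le\delta^2/d^2$, so that
$$nB^2=3d\,HB^2-PB^2\ge-3d\delta-\delta^2/d^2 .$$
It follows that
$$d_3=n(\lambda H+B)^2=\lambda^2d_1-2\lambda\delta+nB^2\ \ge\ \frac{d^4}{s^3}-14sd^3-4s^2d^2 .$$
Since $d_2\le d_1^2/d\le4d^3$, the claim follows. ∎

Smooth threefolds of bounded degree form finitely many families, and so have finitely many Chern ratios. Hence every limit point of a collection of smooth threefolds is a limit of values $\nu$ along a sequence in the collection with $d\to\infty$. In the other direction we have the following.

**Lemma 2.2.** *If a sequence of smooth threefolds satisfies $d\to\infty$, $d_1=o(d^2)$ and $\nu\to t$, then $t$ is a limit point of its Chern ratios.*

*Proof.* The ratios converge to $(t,2-t)$ by Proposition 2.1. By (1.1),
$$c_1^3+c_3-2c_1c_2=6d^2+56d-21d_1,$$
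which is eventually nonzero. So the ratios eventually lie off the line $x+y=2$, and in particular differ from their limit. ∎

**Theorem 2.3.** *The set $\Sigma$ is the closure of $\{\nu(X)\}$, where $X$ runs over all smooth threefolds in $\mathbb P^5$.*

*Proof.* One inclusion has just been noted. Since $\Sigma$ is closed, it remains to show that $\nu(X)\in\Sigma$ for every $X$.

Let $f_k:\mathbb P^5\to\mathbb P^5$ raise the coordinates to the $k$-th power. For general $g\in PGL_6$, the scheme $X_k=f_k^{-1}(gX)$ is smooth of pure dimension three [11]. It is connected because any two threefolds in $\mathbb P^5$ meet, and its normal bundle is the pullback of $N$. As $f_k$ has degree $k^5$ and $f_k^*H=kH$, the invariants of $X_k$ are
$$k^2d,\quad k^3d_1,\quad k^4d_2,\quad k^5d_3 .$$
Thus $\nu(X_k)=\nu(X)$, and Lemma 2.2 applies. ∎

For dependency loci, one limit point gives rise to a whole segment.

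**Lemma 2.4.** *Let $\mathcal E_k$ be globally generated bundles on $\mathbb P^5$ with $c_i(\mathcal E_k)/k^i\to e_i$, where $e_2>0$. Then every point of $[1,\nu(e)]$ is a limit point for the dependency loci of the bundles $\mathcal E_k\oplus\mathcal O(l)$, $l\ge0$.*

*Proof.* Fix a real number $\lambda\ge0$ and take $l=\lfloor\lambda k\rfloor$. The rescaled Chern classes tend to $e_i(\lambda)=e_i+\lambda e_{i-1}$, where $e_0=1$. By (1.4) we have $d\sim e_2(\lambda)k^2$ and $d_1=O(k^3)$. So $\nu(e(\lambda))$ is a limit point by Lemma 2.2.

This number depends continuously on $\lambda$. The numerator of $\varphi(e(\lambda))$ is $O(\lambda^3)$ and its denominator is at least $e_1\lambda^4$. Here $e_1>0$, because $e_1^2\ge e_2$. Hence $\nu(e(\lambda))\to1$ as $\lambda\to\infty$. The lemma follows from the intermediate value theorem, since limit points form a closed set. ∎

## 3. Threefolds in a fixed even liaison class

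Chang's description of the determinantal case extends to every liaison class.

**Theorem 3.1.** *For every even liaison class $\mathcal L$, the limit points of the Chern ratios of the smooth threefolds in $\mathcal L$ form exactly the segment $[1,17/12]$.*

*Proof.* Twist Rao's bundle $\mathcal F$ so that it is globally generated, and apply Lemma 2.4 to $\mathcal E_k=\mathcal F\oplus\mathcal O(1)^k$. All the resulting threefolds lie in $\mathcal L$. Here $e_i=1/i!$, so $\varphi(e)=5/17$ and $\nu(e)=17/12$. This gives the whole segment.

For the converse we must show that $\limsup\nu\le17/12$ as $d\to\infty$ in $\mathcal L$. Write the Hilbert series of $R/I_X$ as $\sum_j h(j)z^j/(1-z)^4$, and put
$$m_i=\sum_j h(j)(j+1)^i .$$
Then
$$6\,\chi(\mathcal O_X(k-3))=\sum_jh(j)\big[(k-j-1)^3-(k-j-1)\big].$$
Comparing the two leading coefficients with Riemann–Roch gives $d=m_0$ and $d_1=2m_1$. Riemann–Roch also gives $24\chi(\mathcal O_X(-3))=3d_1-(d_3-dd_1)$, so that $d_3-dd_1=4m_3+2m_1$. Therefore
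$$\nu-1=\frac{m_0m_1}{2m_3+m_1}.\tag{3.1}$$

We next replace $h$ by a function $g$ with
$$0\le g(j)\le j+1\tag{3.2}$$
whose moments $\mu_i=\sum_j g(j)(j+1)^i$ satisfy $\mu_i/m_i\to1$ for $0\le i\le3$.

If $X$ is arithmetically Cohen–Macaulay, then $h$ is the Hilbert function of a quotient of a polynomial ring in two variables, and we take $g=h$. Otherwise $X$ has the Hilbert function of a scheme obtained from $X_0$ by $t$ basic double links of height one. By (1.5),
$$h(j)=h_0(j-t)+g(j),$$
where $h_0$ belongs to $X_0$, and $g$ is the sum of the characteristic functions of $t$ nonempty intervals beginning at $0,1,\dots,t-1$. This gives (3.2), as well as
$$m_i-\mu_i=O\big((t+1)^i\big),\qquad \mu_i\ge\max\Big\{\frac{t^{i+1}}{i+1},\ d-\deg X_0\Big\}.$$
The first lower bound makes the error negligible when $t\to\infty$, and the second does so when $t$ is bounded. Hence $\mu_i/m_i\to1$.

Now let $i\in\{0,1\}$ and $T\ge1$. By (3.2),
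$$T^{3-i}\mu_i-\mu_3\le\sum_{1\le\sigma\le T}\sigma^{i+1}\big(T^{3-i}-\sigma^{3-i}\big)=\Big(\frac1{i+2}-\frac15\Big)T^5+O(T^4).$$
Take $T=T_i$, where $T_0^2=2\mu_0$ and $T_1^3=3\mu_1$. Both $T_i$ tend to infinity, and we get $\mu_3\ge(\frac15-o(1))T_i^5$ for $i=0,1$. Thus
$$\mu_3\ge\Big(\frac15-o(1)\Big)T_0^2T_1^3=\Big(\frac65-o(1)\Big)\mu_0\mu_1 .$$
Substituting in (3.1) yields $\nu-1\le5/12+o(1)$. ∎

**Corollary 3.2.** *A sequence of smooth threefolds with $d\to\infty$ whose Chern ratios tend to a point beyond $17/12$ has only finitely many terms in each even liaison class.*

## 4. Two series of threefolds beyond the determinantal range

By Theorem 2.3, a single threefold with $\nu>17/12$ is enough to leave Chang's segment. We give two.

**Proposition 4.1.** *Every point of $[1,235/159]$ is a limit point of Chern ratios of smooth threefolds in $\mathbb P^5$ with ample canonical class.*

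*Proof.* Let $\mathcal N$ be a null correlation bundle on $\mathbb P^5$. It is a symplectic bundle of rank $4$ which fits in an exact sequence
$$0\to\mathcal O(-1)\to\Omega^1(1)\to\mathcal N\to0 .$$
As in [8], write $\Lambda^2\mathcal N=\mathcal O\oplus\mathcal W$. The rank $5$ bundle $\mathcal W(1)$ is a quotient of $\Omega^2(3)$, hence globally generated.

We have $c(\mathcal N)=1+H^2+H^4$. So the Chern roots $\pm\alpha,\pm\beta$ of $\mathcal N$ satisfy $\alpha^2+\beta^2=-H^2$ and $\alpha^2\beta^2=H^4$. The roots of $\mathcal W$ are $0$ and $\pm\alpha\pm\beta$, whence $c(\mathcal W)=1+2H^2-3H^4$ and
$$c(\mathcal W(1))=1+5H+12H^2+16H^3+8H^4 .$$
By (1.4), its dependency locus has $d=12$, $d_1=76$ and $d_3=2820$. Therefore
$$\nu=\frac{2820}{2820-912}=\frac{235}{159}.$$

Now apply Lemma 2.4 to $\mathcal E_k=f_k^*(\mathcal W(1))$. The threefolds obtained have $K=(5k+l-6)H+L$ with $L$ nef, so $K$ is ample for $k\ge2$. ∎

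The threefold of degree $12$ used here has the invariants of the conic bundle of that degree in [3].

**Proposition 4.2.** *The point $91/61$ belongs to $\Sigma$.*

*Proof.* Decker and Popescu [6, Example 1.6] construct a smooth threefold $X\subset\mathbb P^5$ with
$$d=18,\qquad\pi=35,\qquad\chi(\mathcal O_S)=26,\qquad\chi(\mathcal O_X)=2,$$
where $S$ is a general hyperplane section. Its smoothness is checked there by computer.

Thus $d_1=140$. Noether's formula for $S\subset\mathbb P^4$ reads
$$12\chi(\mathcal O_S)=2d_2-15d_1+35d-d^2,$$
so $d_2=1053$. From $c_1c_2=48$ and (1.1) we get $d_3=7644$. Hence $\nu(X)=7644/5124=91/61$, and Theorem 2.3 applies. ∎

Finally we bound what any other choice of bundle in Proposition 4.1 could give.

**Proposition 4.3.** *If $X$ is the dependency locus of general sections of a globally generated bundle on $\mathbb P^5$, then $\nu(X)\le14/9$.*

*Proof.* Rescale the Chern classes to $(e_1,\dots,e_5)=(1,u,v,w,z)$. By (1.4) we must show that
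$$D:=5u-14u^2+(15-14u)v+15w+5z\ \ge0 .$$
Schur positivity gives $u,v,w,z\ge0$. For the partitions $(1^2)$, $(1^3)$, $(2,1^2)$, $(2,1^3)$ and $(1^5)$ it gives
$$u\le1,\qquad v\ge2u-1,\qquad w\ge u^2-u+v,\tag{4.1}$$
$$w\ge z+(2u-1)(u-v),\tag{4.2}$$
$$(3-2u)v\ge(1-u)(3u-1)+2w-z.\tag{4.3}$$

If $u\le1/3$, the claim is clear. If $1/3\le u\le1/2$, then (4.3) yields
$$(3-2u)D\ge(2u-1)(35u^2-59u+15)+4uz\ge0,$$
since both factors of the product are nonpositive.

If $1/2\le u\le2/3$, then (4.2) and (4.3) give $(1+2u)v\ge u^2+2u-1$, while (4.2) gives $D\ge16u^2-10u+(30-44u)v$. As $30-44u>0$, we obtain
$$(1+2u)D\ge(2u-1)(30-34u-6u^2)\ge0 .$$

If $2/3\le u\le1$, then (4.1) gives
$$D\ge u^2-10u+(30-14u)v\ge-27u^2+64u-30>0 .\qquad∎$$

**Remark 4.4.** By Theorem 2.3, a bound $x\le\tau+o(1)$ holds for smooth threefolds of large degree in $\mathbb P^5$ if and only if every smooth threefold in $\mathbb P^5$, of any degree, satisfies
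$$(\tau-1)(K+6H)^3\ \ge\ \tau\, d\,(2\pi-2+4d).$$
The least such $\tau$ lies in $[91/61,\,2]$.
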